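\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Ind}{\mathtt{Ind}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Depth of edge ideals\\ via independent domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The depth of the quotient by the edge ideal of a graph $G$ is at most $i(G)$, the size of a smallest maximal independent set. Equality holds for chordal graphs and fails badly for complete bipartite graphs. We show that complete bipartite graphs are the only obstruction to a converse. If $G$ has maximum degree $d$ and no $K_{t,t}$ subgraph, then over every field the depth agrees with $i(G)$ up to a factor polylogarithmic in $d$. The factor is $O(s\log^5 d)$ when any two vertices have at most $s$ common neighbors. If $K_{t,t}$ is excluded only as an induced subgraph, the same statement holds with an additional power of the clique number, and the depth is always at least $i(G)^{1/t}/68$. All of these bounds come from the connectivity of the independence complex. We bound this connectivity in terms of the critical points of a mean-field free energy, and we turn each critical point into a maximal independent set by a random greedy process.
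\end{abstract}

\section{Introduction}
Let $G$ be a finite simple graph on $n$ vertices, let $k$ be a field, and let $S=k[x_1,\dots,x_n]$. The \emph{edge ideal} $I_G\subseteq S$ is generated by the monomials $x_ux_v$ with $uv\in E(G)$, and we write $R_G=S/I_G$. A basic problem is to read off from $G$ the projective dimension of $R_G$, or equivalently its depth $n-\pdim R_G$. One cannot expect a simple formula in general. The ring $R_G$ is the Stanley-Reisner ring of the independence complex $\Ind(G)$, which can be homeomorphic to any compact polyhedron, and its depth may depend on $k$.

There is however a natural guess. The \emph{independent domination number} $i(G)$ is the least size of a maximal independent set of $G$. It is the least dimension of an associated prime of $R_G$, and hence
\begin{equation}\label{trivial}
\depth R_G\leq i(G).
\end{equation}
Equality holds when $R_G$ is sequentially Cohen-Macaulay (see \cite{MV}), and in particular when $G$ is chordal \cite{FT,DE}. At the other extreme the complete bipartite graph $K_{t,t}$ has depth $1$ and independent domination number $t$.

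Outside of such special classes, the usual lower bounds for the depth involve smaller parameters. Dochtermann and Engstr\"om \cite{DE} used the connectivity of independence complexes to show that $\depth R_G\geq (n-1)/2d$ when $G$ has maximum degree $d$. Dao and Schweig \cite{DS} bounded the depth from below by two domination parameters, in line with the connectivity theorems of Aharoni and Haxell \cite{AH} and Meshulam \cite{M1,M2}. Each of these bounds is at most the ordinary domination number $\gamma(G)$. For claw-free graphs this is harmless, and there Barmak \cite{Ba} showed that the connectivity of $\Ind(G)$ is at least about half of its dimension. In general the gap between $\gamma(G)$ and $i(G)$ is of order $d$, even for trees: two adjacent vertices with $d-1$ leaves each give $\gamma=2$ and $i=d$.

The goal of this paper is to show that $i(G)$ is nevertheless the right parameter, as soon as large complete bipartite graphs are excluded. The first result applies to every graph. Here and below $C$ is an absolute constant and the field $k$ is arbitrary.

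\begin{theorem}(Theorem \ref{codegree})
Suppose $G$ has maximum degree at most $d\geq 2$ and any two distinct vertices have at most $s\geq 1$ common neighbors. Then
\[\frac{i(G)}{Cs\log^5 d}\leq \depth R_G\leq i(G).\]
\end{theorem}

\noindent
The graph $K_{s,s}$ shows that the linear dependence on $s$ is necessary. More generally we can exclude any complete bipartite graph.

\begin{theorem}(Theorem \ref{biclique})
Let $t\geq 2$. Suppose $G$ has maximum degree at most $d\geq 2$, clique number at most $\omega$, and no induced $K_{t,t}$. Then
\[\frac{i(G)}{(Ct)^t\,\omega^{t-1}(\log d)^{4t+5}}\leq \depth R_G\leq i(G).\]
\end{theorem}

\noindent
A graph with no $K_{t,t}$ subgraph has $\omega<2t$, so for these graphs $i(G)$ determines the depth up to a polylogarithmic factor. No regularity or pseudorandomness is assumed. There is also a weaker bound that involves neither the degree nor the clique number.

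\begin{theorem}(Theorem \ref{polynomial})
If $t\geq 2$ and $G$ has no induced $K_{t,t}$ then $\depth R_G\geq i(G)^{1/t}/68$.
\end{theorem}

\noindent
This characterizes the hereditary classes of graphs in which the depth tends to infinity with $i(G)$: they are the classes that omit some $K_{t,t}$. In all three theorems the lower bound also holds for the homotopical connectivity of $\Ind(G)$.

The proofs do not use the usual recursion on links and deletions of a well chosen vertex. We replace independent sets by nonnegative weightings $y$ of the vertices and study the system of equations
\begin{equation}\label{equilibrium}
y_v=c\cdot\exp\Big(-\sum_{u\in N(v)}y_u\Big),\qquad v\in V(G).
\end{equation}
Its solutions, which we call equilibria, are the critical points of a free energy. If all equilibria of $G$ and of its links have large total weight, then a sublevel set of the free energy is weakly contractible, and this forces $\Ind(G)$ to be highly connected. If some equilibrium has small total weight, then it tells a random greedy algorithm how to find a small maximal independent set. Only the second step needs a hypothesis on $G$.

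The paper is organized as follows. Section 2 collects the tools we need. In Section 3 we prove a criterion for the connectivity of $\Ind(G)$ in terms of weightings and deduce Theorem \ref{polynomial}. In Section 4 we pass from equilibria to connectivity, and in Section 5 from equilibria to maximal independent sets. In Section 6 we combine the two and give applications to unmixed ideals, to dependence on the field, and to independent transversals. Section 7 lists what remains open.

\section{Background}
In this section we fix notation and state the known results that we use. For a vertex $v$ of a graph $G$ we write $N(v)$ for its set of neighbors. For $\sigma\subseteq V(G)$ we write $N[\sigma]$ for $\sigma$ together with all neighbors of its elements, and we put $G_\sigma:=G\setminus N[\sigma]$. If $\sigma$ is independent then its union with a maximal independent set of $G_\sigma$ is a maximal independent set of $G$. Also, a maximal independent set is dominating. Hence if $G$ has $n$ vertices and maximum degree at most $d$ we have
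\begin{equation}\label{basic}
i(G_\sigma)\geq i(G)-|\sigma|\qquad\text{and}\qquad i(G)\geq \frac{n}{d+1}.
\end{equation}
The graph with no vertices has $i=0$.

A \emph{weighting} of $G$ is a vector $y\in\mathbb{R}_{\geq 0}^{V(G)}$. We write $y(W)=\sum_{v\in W}y_v$, and call $|y|:=y(V(G))$ the \emph{mass} of $y$. Weightings of induced subgraphs are extended by zero to $G$. The adjacency matrix of $G$ is denoted by $A$, so that $(Ay)_v=y(N(v))$. Logarithms are natural.

\subsection{Combinatorial topology}
The faces of $\Ind(G)$ are the independent sets of $G$, and the link of a face $\sigma$ is $\Ind(G_\sigma)$. A space is $(-1)$-connected if it is nonempty. For a simplicial complex $\Delta$ we let $\eta(\Delta)$ be the supremum of all $j$ such that $\Delta$ is $(j-2)$-connected, with $\eta(\{\emptyset\})=0$. We abbreviate $\eta(\Ind(G))$ to $\eta(G)$.

A \emph{carrier} from a simplicial complex $\Delta$ to a space $X$ assigns to each nonempty face $\xi$ a subspace $\mathcal{C}(\xi)\subseteq X$, in such a way that $\xi'\subseteq\xi$ implies $\mathcal{C}(\xi')\subseteq \mathcal{C}(\xi)$. A map is \emph{carried} by $\mathcal{C}$ if it sends each closed simplex $\xi$ into $\mathcal{C}(\xi)$. We take the following from \cite[Lemma 10.1]{B}.

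\begin{lemma}[Carrier lemma]\label{carrier}
If each $\mathcal{C}(\xi)$ is $(\dim\xi-1)$-connected then some continuous map is carried by $\mathcal{C}$. If each $\mathcal{C}(\xi)$ is $(\dim \xi)$-connected then any two such maps are homotopic.
\end{lemma}

The next lemma is a weighted form of Meshulam's total domination bound \cite{M1,M2}. We include the standard proof, since we want the statement for homotopy groups.

\begin{lemma}\label{meshulam}
Let $m\geq 0$ be an integer. If a graph $H$ has a weighting $y$ with $|y|>2m$ and $y(N(v))\leq 1$ for every vertex $v$, then $\Ind(H)$ is $(m-1)$-connected.
\end{lemma}

\begin{proof}
The graph has a vertex, so the claim is clear if $m=0$ or if there are no edges. Otherwise we use induction on the number of edges. Let $e=uv$ be an edge and let $H'=H\setminus(N(u)\cup N(v))$. Then $\Ind(H-e)$ is obtained from $\Ind(H)$ by attaching the contractible complex $e*\Ind(H')$ along $\partial e*\Ind(H')$, the suspension of $\Ind(H')$. Since $y(V(H'))>2(m-1)$, this suspension is $(m-1)$-connected by induction. Up to homotopy we are therefore attaching cells of dimension greater than $m$. As $\Ind(H-e)$ is $(m-1)$-connected by induction, so is $\Ind(H)$.
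\end{proof}

\subsection{Depth of edge ideals}
Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH} gives
\[\depth R_G=\min\big\{|\sigma|+j \;:\; \sigma\in\Ind(G),\ \tilde H_{j-1}(\Ind(G_\sigma);k)\neq 0\big\}.\]
Taking $\sigma$ to be a facet recovers (\ref{trivial}). In the other direction we get the following.

\begin{lemma}\label{depthlemma}
Let $f:\mathbb{N}\to\mathbb{R}$ be nondecreasing with $f(a+1)\leq f(a)+1$ for all $a\geq 0$. If $\eta(H)\geq f(i(H))$ for every induced subgraph $H$ of $G$, then $\depth R_G\geq f(i(G))$.
\end{lemma}

\begin{proof}
If $\tilde H_{j-1}(\Ind(G_\sigma);k)\neq 0$ then $j\geq \eta(G_\sigma)$. By (\ref{basic}) we get
$|\sigma|+j\geq |\sigma|+f(i(G_\sigma))\geq f(i(G_\sigma)+|\sigma|)\geq f(i(G))$.
\end{proof}

\subsection{Extremal and probabilistic estimates}
We will use three classical facts. By the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, a bipartite graph with at most $q$ vertices on each side and no $K_{t,t}$ has at most $(t-1)^{1/t}q^{2-1/t}+tq$ edges. By the Erd\H{o}s-Szekeres bound \cite{ES}, a graph with clique number at most $\omega$ and no independent set of size $t$ has fewer than $\binom{\omega+t-1}{t-1}\leq(\omega+1)^{t-1}$ vertices. The third fact is from \cite{Fr}.

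\begin{theorem}[Freedman's inequality]\label{freedman}
Let $0=Q_0,Q_1,\dots,Q_p$ be a martingale whose increments are at most $R$ in absolute value and whose conditional variances always sum to at most $\Sigma$. Then for $a>0$ we have
\[\Pr\Big(\max_j|Q_j|\geq a\Big)\leq 2\exp\Big(-\frac{a^2}{2(\Sigma+Ra)}\Big).\]
\end{theorem}

\section{Sparse weightings and induced bicliques}
In this section we show that the low dimensional homotopy of $\Ind(G)$ can be studied in a larger space of weightings. The geometric realization of $\Ind(G)$ is the set of weightings of mass one on which the Motzkin-Straus form $y^TAy$ vanishes (see \cite{MS}). We only ask that the form be small.

\begin{definition}
Let $m\geq 1$ be an integer. A weighting $y$ is \emph{$m$-sparse} if $y\neq 0$ and $y^TAy\leq |y|^2/16m$.
\end{definition}

\begin{proposition}\label{criterion}
Let $G$ be a graph and $m\geq 1$. Suppose that to each independent set $\sigma$ with $0\leq|\sigma|\leq m$ we have assigned an $(m-1)$-connected set $Z_\sigma$ of $m$-sparse weightings of $G_\sigma$, such that $\sigma\subseteq\sigma'$ implies $Z_{\sigma'}\subseteq Z_\sigma$. Then $\Ind(G)$ is $(m-1)$-connected.
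\end{proposition}

\begin{proof}
Let $\Gamma$ be the order complex of the poset of independent sets of size at most $m$, including $\emptyset$. It has dimension at most $m$, and it is a cone with apex $\emptyset$ over the barycentric subdivision $\Gamma'$ of the $(m-1)$-skeleton of $\Ind(G)$. It is enough to show that the inclusion $\iota:\Gamma'\to\Ind(G)$ is null-homotopic. We write $\min\xi$ for the least element of a chain $\xi\in\Gamma$.

The assignment $\xi\mapsto Z_{\min\xi}$ is a carrier, so by Lemma \ref{carrier} it carries a map defined on $\Gamma$. Dividing by the mass we get a continuous map $f$ on $\Gamma$ whose values are $m$-sparse weightings of mass one. On the simplex $\xi$ these are weightings of $G_{\min\xi}$.

We next round $f$ to a map into $\Ind(G)$. For an $m$-sparse $y$ of mass one let
\[W(y):=\Big\{v \;:\; y_v>0,\ (Ay)_v\leq \frac{1}{8m}\Big\}.\]
Since $\sum_v y_v(Ay)_v\leq 1/16m$ we have $y(W(y))>1/2$. By uniform continuity we can subdivide $\Gamma$ so finely that on each simplex of the subdivision every coordinate of $Af$ varies by at most $1/8m$. For a closed simplex $\rho$ of the subdivision let $W_\rho$ be the union of the sets $W(f(\theta))$ over all points $\theta\in\rho$. Fix one value $y$ of $f$ on $\rho$. Then $y(W_\rho)>1/2$, and $(Ay)_v\leq 1/4m$ for all $v\in W_\rho$. Applying Lemma \ref{meshulam} to the restriction of $4my$ to $W_\rho$, we see that $\Ind(G[W_\rho])$ is $(m-1)$-connected. Hence there is a map $g:\Gamma\to\Ind(G)$ carried by $\rho\mapsto \Ind(G[W_\rho])$.

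Now let $\xi$ be a simplex of $\Gamma'$ and let $\sigma=\min\xi$, a nonempty face of $\Ind(G)$. Every $\rho\subseteq\xi$ has $W_\rho\subseteq V(G_\sigma)$, so $g(\xi)$ lies in the link of $\sigma$. On the other hand $\iota(\xi)$ lies in a face containing $\sigma$. Thus $g|_{\Gamma'}$ and $\iota$ are both carried by the carrier that sends $\xi$ to the closed star $\sigma*\lk(\sigma)$. Stars are contractible, so the two maps are homotopic. Since $g|_{\Gamma'}$ extends over the cone $\Gamma$, the map $\iota$ is null-homotopic.
\end{proof}

The simplest sets $Z_\sigma$ to try are convex ones. They already give a bound for all graphs with no induced $K_{t,t}$.

\begin{theorem}\label{polynomial}
Let $t\geq 2$. If $G$ has no induced $K_{t,t}$ then $\eta(G)$ and $\depth R_G$ are both at least $i(G)^{1/t}/68$.
\end{theorem}

\begin{proof}
By Lemma \ref{depthlemma} it is enough to bound $\eta(G)$, and we may assume that $G$ has a vertex. Let $q=\lceil i(G)/2\rceil$ and $m=\lfloor q^{1/t}/48\rfloor$. Since $48\sqrt2<68$ it suffices to show that $\eta(G)\geq m+1$. This is clear for $m=0$, so suppose $m\geq 1$. Then $q\geq 48^t$, and in particular $t\leq q^{1-1/t}$.

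For an independent set $\sigma$ of size at most $m$, let $Z_\sigma$ be the convex hull of the indicator vectors $\mathbf{1}_U$ of the independent sets $U$ of size $q$ in $G_\sigma$. Such sets exist because $i(G_\sigma)\geq i(G)-m\geq q$. The sets $Z_\sigma$ are thus contractible, and they are nested as required.

If $U$ and $U'$ are independent sets of size $q$, then $\mathbf{1}_U^TA\mathbf{1}_{U'}$ counts the edges between $U\setminus U'$ and $U'\setminus U$. Any $K_{t,t}$ formed by these edges would be induced, so their number is at most $2q^{2-1/t}+tq\leq 3q^{2-1/t}\leq q^2/16m$. By bilinearity every element of $Z_\sigma$ is $m$-sparse, and Proposition \ref{criterion} applies.
\end{proof}

The complex $\Ind(K_{t,t})$ consists of two disjoint simplices with $t$ vertices each, so $K_{t,t}$ has depth $1$ and independent domination number $t$. This gives the following.

\begin{corollary}\label{classes}
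Let $\mathcal{G}$ be a class of graphs closed under taking induced subgraphs. Then $i(G)$ is bounded on $\mathcal{G}$ by a function of $\depth R_G$ if and only if $K_{t,t}\notin\mathcal{G}$ for some $t$. In this case the function can be taken to be a polynomial.
\end{corollary}

\section{Equilibria and connectivity}
In this section we obtain much better sets $Z_\sigma$ as sublevel sets of a function. The results here hold for all graphs.

\begin{definition}
Let $c>0$. A \emph{$c$-equilibrium} of a graph is a weighting $y$ that satisfies (\ref{equilibrium}). The \emph{free energy} of a weighting $y$ is
\[\Psi(y):=\frac12\,y^TAy+\sum_v\Big(y_v\log\frac{y_v}{c}-y_v\Big),\]
where $0\log 0=0$.
\end{definition}

The function $\Psi$ is continuous, and its restriction to the weightings of an induced subgraph is the free energy of that subgraph. It is a naive mean-field free energy for the hard-core model. The differential equation in the next proof, with $\Psi$ as its Lyapunov function, is of the kind familiar from the work of Hopfield \cite{Ho}.

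\begin{lemma}\label{sublevel}
Let $c,\mu>0$ and suppose that every $c$-equilibrium of a graph $H$ has mass greater than $\mu$. Then the set $Z$ of weightings $y$ of $H$ with $\Psi(y)<-\mu$ is $j$-connected for every $j$.
\end{lemma}

\begin{proof}
At an equilibrium we have $\log(y_v/c)=-(Ay)_v$, and hence $\Psi(y)=-\frac12y^TAy-|y|$. So all equilibria lie in $Z$.

Let $F_v(y)=c\exp(-(Ay)_v)$ and consider the equation $\dot y=F(y)-y$. A solution starting at a weighting satisfies
\[y(\tau)=e^{-\tau}y(0)+\int_0^\tau e^{\theta-\tau}F(y(\theta))\,d\theta.\]
It follows that $0<y_v(\tau)\leq\max(y_v(0),c)$ for all $\tau>0$. In particular the solution exists for all $\tau\geq 0$, and we get a continuous semiflow $\phi_\tau$ on the set of weightings. At a positive weighting $\partial\Psi/\partial y_v=\log y_v-\log F_v(y)$, and so for $\tau>0$
\[\frac{d}{d\tau}\Psi(y)=-\sum_v\big(\log y_v-\log F_v(y)\big)\big(y_v-F_v(y)\big)\leq 0,\]
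with equality only at an equilibrium. Thus $\phi_\tau(Z)\subseteq Z$.

We claim that every trajectory enters $Z$. A trajectory is bounded, so it has a limit point $z$ as $\tau\to\infty$, and $\Psi$ decreases along it to $\Psi(z)$. Each $\phi_\tau(z)$ is also a limit point, so $\Psi(\phi_\tau(z))=\Psi(z)$ for all $\tau\geq0$. Then $\phi_1(z)$ is an equilibrium and $\Psi(z)<-\mu$, which proves the claim. In particular $Z$ is nonempty.

The open sets $\phi_\tau^{-1}(Z)$ increase with $\tau$ and cover the set of all weightings, so every compact set of weightings is sent into $Z$ by some $\phi_\tau$. Any map $f$ from a sphere to $Z$ extends to a map $\bar f$ from the ball to the convex set of all weightings. For large $\tau$ the map $\phi_\tau\circ\bar f$ takes values in $Z$, and $\phi_\tau\circ f$ is homotopic to $f$ within $Z$. Hence $f$ is null-homotopic in $Z$.
\end{proof}

\begin{lemma}\label{lowenergy}
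Let $G$ have $n$ vertices and let $0<\mu\leq cn$. If $\Psi(y)<-\mu$ then $y\neq 0$ and
\[y^TAy\leq \frac{2\log^2(2cn/\mu)}{\mu}\,|y|^2.\]
\end{lemma}

\begin{proof}
As $\Psi(0)=0$, the mass $a=|y|$ is positive. Put $\ell=\log(ecn/a)$. By convexity the sum in the definition of $\Psi(y)$ is at least $a\log(a/cn)-a=-a\ell$, so
\[0\leq \tfrac12\,y^TAy<a\ell-\mu\leq \frac{a^2\ell^2}{4\mu}.\]
It remains to bound $\ell$. We have $\ell>0$, and using $\ell\leq 2e^{\ell/2-1}$ we get $\mu<a\ell=ecn\,\ell e^{-\ell}\leq 2cn\,e^{-\ell/2}$. Therefore $\ell<2\log(2cn/\mu)$.
\end{proof}

\begin{theorem}\label{connectivity}
Let $G$ be a graph on $n$ vertices, let $0<\mu\leq cn$, and let $m\geq 1$ be an integer with $32m\log^2(2cn/\mu)\leq\mu$. Suppose that for every independent set $\sigma$ with $0\leq|\sigma|\leq m$, every $c$-equilibrium of $G_\sigma$ has mass greater than $\mu$. Then $\Ind(G)$ is $(m-1)$-connected.
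\end{theorem}

\begin{proof}
Let $Z_\sigma$ be the set of weightings $y$ of $G_\sigma$ with $\Psi(y)<-\mu$. These sets are nested, they are $(m-1)$-connected by Lemma \ref{sublevel}, and their elements are $m$-sparse by Lemma \ref{lowenergy}. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Equilibria and maximal independent sets}
In this section we show that a $c$-equilibrium $y$ gives rise to a maximal independent set of size $O(|y|/c)$. To see why one might expect this, sample the vertices by a Poisson process of intensity $y$. A vertex $v$ has no sampled neighbor with probability $\exp(-(Ay)_v)=y_v/c$, so on average only $|y|/c$ vertices are missed. The sample is far from independent, and the task is to imitate it by an independent set. This is possible when neighborhoods do not overlap too much at the scale $c$.

For the rest of the paper we fix an upper bound $d\geq 2$ for the maximum degree, and put
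\[M:=2\log(d+1)+5,\qquad b:=\frac{1}{80M^3}.\]

\begin{definition}
A number $c>0$ is \emph{admissible} for a graph $G$ of maximum degree at most $d$ if the following holds. For every vertex $w$, and every weighting $z$ supported on $N(w)$ with $|z|\leq M$ and $z_v\leq 8c$ for all $v$, the set
\[\{w\}\cup\{u\;:\;z(N(u))>b\}\]
has at most $b/8c$ elements.
\end{definition}

If $c$ is admissible for $G$ then it is admissible for every induced subgraph of $G$. If moreover $G$ has a vertex then $8c\leq b$.

\begin{theorem}\label{greedy}
Let $G$ be a graph of maximum degree at most $d$, let $c$ be admissible for $G$, and let $y$ be a $c$-equilibrium of $G$. Then $i(G)\leq 16|y|/c$.
\end{theorem}

The proof is an instance of the semi-random method. Weights that evolve as martingales go back to Johansson, and extra random deletions are a standard way to equalize probabilities; see \cite{MR} for both. Harutyunyan, Horn and Verstra\"ete \cite{HHV} used the method to show that $d$-regular graphs of girth five satisfy $i(G)\leq n(\log d+O(1))/d$, and they showed that this fails without regularity. For us the equilibrium takes the place of regularity.

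\begin{proof}
We may assume that $G$ has $n\geq 1$ vertices. Put $h_v=y(N(v))$, so that $y_v=ce^{-h_v}$. Let $L=M-1$ and $V_0=\{v: h_v\leq L\}$. For each vertex $u$ choose a subset $B_u\subseteq N(u)\cap V_0$ that is maximal subject to $y(B_u)\leq L$, and put $\beta_u=y(B_u)$. Note that $B_u=N(u)\cap V_0$ if $u\in V_0$. Every vertex has weight at most $1$, and those outside $V_0$ have weight at most $e^{-L}\leq 1/d$. Therefore
\begin{equation}\label{beta}
\min(h_u,L)-1\leq\beta_u\leq\min(h_u,L).
\end{equation}
For $v\in V_0$ let $\ell_v=h_v+2\leq M+1$. Since $e^2<8$, we can choose an integer $p\geq 2n(M+2)$ so large that
\begin{equation}\label{cap}
y_v(1-\ell_v/p)^{-p}\leq 8c\qquad\text{for all }v\in V_0.
\end{equation}

\medskip\noindent\emph{The process.}
We run a random process with $p$ steps. It maintains a weighting $Y$, which starts as the restriction of $y$ to $V_0$. Each vertex is initially \emph{watched}. It stops being watched, permanently, when it is either \emph{excused} or \emph{fails}. A vertex $v$ is \emph{active} if it is watched and $Y_v>0$; active vertices will always lie in $V_0$. At the start of every step we will have
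\begin{equation}\label{invariant}
Y_v\leq 8c\ \text{ for all }v,\qquad |Y(B_u)-\beta_u|\leq 1\ \text{ for all watched }u.
\end{equation}

At the start of a step, call two watched vertices $u$ and $w$ \emph{close} if $u=w$ or $Y(B_u\cap B_w)>b$. For a watched vertex $w$ we have $Y(B_w)\leq M$, so we can apply admissibility to the restriction of $Y$ to $B_w$. This shows that
\begin{equation}\label{close}
\text{at most $b/8c$ vertices are close to $w$, and their total weight is at most $b$.}
\end{equation}
For an active vertex $v$, let $\kappa_v$ be the total weight of the active vertices that are adjacent or close to $v$. The active neighbors of $v$ lie in $B_v$, so $\kappa_v\leq \beta_v+1+b\leq\ell_v$.

In the step, at most one of the following mutually exclusive events occurs. By the choice of $p$ their probabilities sum to at most one.
\begin{itemize}
\item An active vertex $w$ is \emph{selected}, with probability $Y_w/p$. Then every active vertex adjacent or close to $w$ is given weight zero, and every watched vertex close to $w$ is excused.
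\item An active vertex $v$ is \emph{discarded}, with probability $(\ell_v-\kappa_v)/p$. Then $v$ is given weight zero.
\end{itemize}
Next, whether or not such an event occurred, every vertex $v$ that was active at the start of the step and has not been given weight zero has its weight divided by $1-\ell_v/p$. All other weights are left alone. Finally, every vertex $u$ that is still watched and has $|Y(B_u)-\beta_u|>1$ fails. By (\ref{cap}) and this last rule, (\ref{invariant}) continues to hold.

A vertex that is not active never becomes active. Hence the set $T$ of selected vertices is independent. Note also that excused vertices have weight zero.

An active vertex $v$ is given weight zero with probability exactly $\kappa_v/p+(\ell_v-\kappa_v)/p=\ell_v/p$. Therefore each $Y_v$ is a martingale. In each step the probability of a selection is thus at most $\E|Y|/p\leq|y|/p$, and so $\E|T|\leq|y|$. By (\ref{close}),
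\begin{equation}\label{excused}
\E[\text{number of excused vertices}]\leq \frac{b}{8}\cdot\frac{|y|}{c}.
\end{equation}

\medskip\noindent\emph{Failure is unlikely.}
Fix a vertex $u$ and a step at whose start $u$ is watched. In this paragraph expectations are conditional on the earlier steps. Let $X$ be the sum of $Y_v/(1-\ell_v/p)$ over the active vertices $v\in B_u$ that are given weight zero in this step, with $Y$ taken at the start of the step. The change in $Y(B_u)$ during the step is $\E X-X$. Since $\ell_v/p\leq 1/2$ and $Y(B_u)\leq M$, we have
\[0\leq X\leq 2M,\qquad \E X\leq 2M(M+1)/p.\]
Write $X=X'+X''$, where $X''=X$ if $u$ is excused in this step and $X''=0$ otherwise. By (\ref{close}) the vertex $u$ is excused with probability at most $b/p$, so $\E X''\leq 2Mb/p$.

We claim that $X'\leq 4b$. A discarded vertex has weight at most $8c\leq b$. Suppose instead that a vertex $w$ not close to $u$ is selected. The vertices of $B_u$ adjacent to $w$ form the set $B_u\cap B_w$, which has weight at most $b$. The vertices close to $w$ have weight at most $b$ by (\ref{close}). The claim follows, and hence $X'$ has variance at most $4b\,\E X\leq 8bM(M+1)/p$.

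Let $Q_j$ be the sum of $\E X'-X'$ over those of the first $j$ steps at whose start $u$ is watched. This is a martingale to which Theorem \ref{freedman} applies with $R=4b$ and $\Sigma=8bM(M+1)$. If $u$ fails in step $j$ then it has not been excused, so $Y(B_u)-\beta_u$ differs from $Q_j$ only by the sum of the terms $\E X''$. That sum is at most $2Mb<1/2$, and so $|Q_j|>1/2$. As $M\geq5$ we have $\Sigma+R/2\leq 10bM^2$, and we conclude that
\begin{equation}\label{fails}
\Pr(u\text{ fails})\leq 2\exp\Big(-\frac{1}{80bM^2}\Big)=2e^{-M}.
\end{equation}

\medskip\noindent\emph{Few vertices are missed.}
Call $u$ \emph{exposed} as long as it is watched and no vertex of $B_u$ has failed or been selected. While $u$ is exposed, every vertex of $B_u$ with positive weight is active. So in each such step a vertex of $B_u$ is selected with probability $Y(B_u)/p\geq(\beta_u-1)/p$. Using (\ref{beta}) we get
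\begin{equation}\label{exposed}
\Pr(u\text{ is exposed at the end})\leq e^{1-\beta_u}\leq e^2\big(e^{-h_u}+e^{-L}\big)=\frac{e^2y_u}{c}+e^{3-M}.
\end{equation}

Extend $T$ to a maximal independent set $T'$. A vertex $u\in T'$ has no selected neighbor. Hence at the end either $u$ is excused, or $u$ is exposed, or one of the at most $d+1$ vertices of $\{u\}\cup B_u$ has failed. Adding up (\ref{excused}), (\ref{fails}) and (\ref{exposed}), and using $e^M=e^5(d+1)^2$, we obtain
\[i(G)\leq\E|T'|\leq\Big(e^2+\frac b8\Big)\frac{|y|}{c}+n\big(2(d+1)+e^3\big)e^{-M}\leq \frac{8|y|}{c}+\frac{n}{2(d+1)}.\]
By (\ref{basic}) the last term is at most $i(G)/2$, and the theorem follows.
\end{proof}

\section{Projective dimension and independent domination}
In this section we combine Theorems \ref{connectivity} and \ref{greedy}, and then find admissible values of $c$ for the graphs in the introduction.

\begin{theorem}\label{general}
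Let $G$ be a graph of maximum degree at most $d$ and let $c$ be admissible for $G$. Then $\eta(G)$ and $\depth R_G$ are both at least $c\,i(G)/1280M^2$.
\end{theorem}

\begin{proof}
We may assume that $G$ has $n\geq 1$ vertices, so that $c<1$. Admissibility passes to induced subgraphs, so by Lemma \ref{depthlemma} it is enough to bound $\eta(G)$. Let
\[\mu=\frac{c\,i(G)}{40},\qquad m=\Big\lfloor\frac{\mu}{32M^2}\Big\rfloor.\]
We show that $\eta(G)\geq m+1$, which is clear if $m=0$. Suppose $m\geq 1$. By (\ref{basic}) we have $\log(2cn/\mu)\leq\log(80(d+1))\leq M$, and so $32m\log^2(2cn/\mu)\leq\mu$. Let $\sigma$ be an independent set of size at most $m$. Since $m\leq i(G)/2$ we have $i(G_\sigma)\geq i(G)/2$. By Theorem \ref{greedy} every $c$-equilibrium of $G_\sigma$ has mass at least $c\,i(G)/32>\mu$. Theorem \ref{connectivity} now shows that $\Ind(G)$ is $(m-1)$-connected.
\end{proof}

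\begin{theorem}\label{codegree}
There is an absolute constant $C$ with the following property. Suppose $G$ has $n$ vertices and maximum degree at most $d\geq2$, and any two distinct vertices have at most $s\geq 1$ common neighbors. Let $\Lambda=Cs\log^5d$. Then $\eta(G)\geq i(G)/\Lambda$ and $i(G)/\Lambda\leq\depth R_G\leq i(G)$. Equivalently, the last two inequalities say that
\[n-i(G)\leq\pdim R_G\leq n-\frac{i(G)}{\Lambda}.\]
\end{theorem}

\begin{proof}
Let $c=b/8s$. If $z$ is supported on $N(w)$ and has entries at most $8c$, then $z(N(u))\leq 8cs=b$ for all $u\neq w$. So $c$ is admissible. Now apply Theorem \ref{general}, noting that $1280M^2/c=819200\,sM^5$ and $M\leq 11\log d$.
\end{proof}

\begin{theorem}\label{biclique}
There is an absolute constant $C$ with the following property. Let $t\geq2$, and suppose $G$ has maximum degree at most $d\geq2$, clique number at most $\omega$, and no induced $K_{t,t}$. Let $\Lambda=(Ct)^t\omega^{t-1}(\log d)^{4t+5}$. Then $\eta(G)\geq i(G)/\Lambda$ and $i(G)/\Lambda\leq\depth R_G\leq i(G)$.
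\end{theorem}

\begin{proof}
Let $r=(\omega+1)^{t-1}$, $D=\lceil tM/b\rceil$ and $c=b/(8rD^t)$. Since $D\leq 81tM^4$ we have $1280M^2/c\leq\Lambda$ for a suitable $C$. By Theorem \ref{general} it suffices to show that $c$ is admissible.

Recall that a set of vertices containing no independent $t$-set has fewer than $r$ elements. As $G$ has no induced $K_{t,t}$, this applies to the set of common neighbors of any independent $t$-set. Let $z$ be a weighting with $|z|\leq M$ and entries at most $8c$, and let $U=\{u:z(N(u))>b\}$. We must show that $|U|+1\leq rD^t$.

We first claim that $U$ contains no independent set $J$ of size $D$. Suppose it does, and let $\delta_v=|N(v)\cap J|$. Then $\sum_vz_v\delta_v>Db\geq tM$. Since $\binom{\delta}{t}\geq\delta-(t-1)$ for every integer $\delta\geq0$, we get
\[M<\sum_v z_v\binom{\delta_v}{t}\leq\binom{D}{t}\cdot r\cdot 8c\leq b,\]
where the middle inequality counts the common neighbors of the $t$-subsets of $J$. This is a contradiction.

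Now let $J$ be a largest independent subset of $U$, so that $|J|\leq D-1$. For $u\in U$ put $J_u=J\cap N[\{u\}]$. If $J'\subseteq J$ has size $t$, then the vertices $u$ with $J_u\supseteq J'$ are common neighbors of $J'$, and there are fewer than $r$ of them. If $J'\subseteq J$ has size less than $t$, then the vertices $u\in U$ with $J_u=J'$ include no independent $t$-set, since such a set could replace $J'$ in $J$. Again there are fewer than $r$ of them. Every $u\in U$ is counted in one of these two ways, and $J$ has at most $(|J|+1)^t\leq D^t$ subsets of size at most $t$. Hence $|U|\leq(r-1)D^t$.
\end{proof}

In particular, if the class $\mathcal{G}$ in Corollary \ref{classes} has bounded clique number then there is a gap. On the $n$-vertex graphs in $\mathcal{G}$ the ratio $i(G)/\depth R_G$ either reaches $n/2$ for every even $n$, or it is at most polylogarithmic in $n$.

\subsection{Applications}
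Below $G$ is a graph as in Theorem \ref{codegree} or Theorem \ref{biclique}, and $\Lambda$ is the corresponding factor. The ideal $I_G$ is unmixed if and only if $i(G)=\dim R_G$, and $i(G)$ does not depend on the field. This gives the following.

\begin{corollary}
If $I_G$ is unmixed then $\depth R_G\geq \dim R_G/\Lambda$. In any case, the depths of $R_G$ over two different fields differ by a factor of at most $\Lambda$.
\end{corollary}

\noindent
For comparison, if $\Ind(G)$ triangulates the real projective space of dimension $q\geq2$, then the depth is $2$ in characteristic two and $q+1$ in characteristic zero.

Our last application mentions neither algebra nor topology. Suppose $V(G)$ is partitioned into sets $V_1,\dots,V_q$, and for $J\subseteq\{1,\dots,q\}$ let $V_J=\bigcup_{j\in J}V_j$. The topological Hall theorem \cite{AH,M1} says that if $\eta(G[V_J])\geq|J|$ for all $J$, then some independent set of $G$ meets every $V_j$.

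\begin{corollary}
Suppose that for each $J\subseteq\{1,\dots,q\}$, every maximal independent set of $G[V_J]$ has at least $\Lambda|J|$ vertices. Then $G$ has an independent set that meets every $V_j$.
\end{corollary}

\section{Further remarks}
We have not tried to optimize constants or exponents, and for small $d$ the degree bound of \cite{DE} is better than ours. Two more substantial questions remain open.

First, we do not know whether any logarithmic factor is needed. The factor cannot be $1$ even for graphs with no $4$-cycle, since a disjoint union of $q$ copies of the $7$-cycle has depth $2q$ and independent domination number $3q$. Our proof loses logarithms both in Lemma \ref{lowenergy} and in the choice of $b$, so a constant factor would seem to require changes to both halves of the argument.

Second, we do not know whether the clique number can be removed from Theorem \ref{biclique}. The difficulty is that the entropy term in $\Psi$ counts the vertices of a large clique separately even when they have almost the same neighbors, while in the random process such vertices are lost together. A positive answer would show that $i(G)$ determines the depth up to a polylogarithmic factor in every hereditary class that omits a complete bipartite graph. At present Theorem \ref{polynomial} is all we can prove in that generality.

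Finally, Proposition \ref{criterion} and Theorem \ref{connectivity} hold for every graph. Other free energies, or direct information about the equilibria of particular graphs, may give connectivity bounds in situations not treated here.

\end{document}
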